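\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HL}{\mathcal{H}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\OL}{\mathcal{O}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\intM}{intM}
\DeclareMathOperator{\BiLip}{BiLip}

\title{A short proof of long time existence for the speed preserving\\
gradient flow of generalized integral Menger curvature}
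\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Knappmann, Schumacher,
Steenebr\"ugge, and von der Mosel that the speed preserving Sobolev gradient flow
of generalized integral Menger curvature exists for all times, with uniform
$C^{1,1}$-bounds in time. The proof includes the a priori estimates, which
previously had to be imported from work of Blatt and Reiter. We obtain them in any
parametrization from a single inequality for triangles, by telescoping the
orthogonal projections onto the secant lines of the curve.
\end{abstract}

\section{Introduction}

Integral Menger curvature measures the bending and the self-approach of a closed
curve by integrating a negative power of the circumradius over all triples of curve
points. Its regularizing and self-repelling effects were established by
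P.~Strzelecki, M.~Szuma\'nska, and H.~von der Mosel \cite{SSvdM}. S.~Blatt and
Ph.~Reiter \cite{BR} placed it in a two-parameter family $\intM^{(p,q)}$, whose
members with $q=2$ and $p\in(\frac73,\frac83)$ live on a Hilbert space. We fix such
a $p$ and consider, for curves $\g\colon\T:=\R/\Z\to\R^n$, the energy
\begin{equation}\label{eq:energy}
\EL(\g):=\intM^{(p,2)}(\g)=\iiint_{\T^3}
\frac{|\g'(x)|\,|\g'(y)|\,|\g'(z)|}{R(\g(x),\g(y),\g(z))}\dd x\dd y\dd z,
\end{equation}
where
\[
\frac1{R(a,b,c)}:=\frac{|(b-a)\wedge(c-a)|^2}{(|b-a|\,|c-a|\,|c-b|)^p}
\]
is symmetric in $a,b,c$. With $s:=\frac32p-3\in(\frac12,1)$, the Hilbert space in
question is
\[
\HL:=W^{\frac32p-2,2}(\T,\R^n),\qquad
\|f\|_\HL^2:=\|f\|_{L^2}^2+\|f'\|_{L^2}^2+[f']^2,
\]
where
\[
[f]^2:=\int_\T\int_{-1/2}^{1/2}\frac{|f(u+w)-f(u)|^2}{|w|^{1+2s}}\dd w\dd u .
\]
It embeds into $C^1$, and the injective curves $\g\in\HL$ with positive minimal
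velocity $v_\g:=\min|\g'|$ form an open subset $\OL$.

J.~Knappmann, H.~Schumacher, D.~Steenebr\"ugge, and von der Mosel \cite{KSSvdM}
constrained the $\HL$-gradient flow of $\EL$ by the logarithmic strain
$\Sigma(\g):=\log|\g'|\in W^{s,2}(\T)$, following ideas from \cite{Neu,SSW}. The
null space of $D\Sigma(\g)$ is
\begin{equation}\label{eq:null}
\NL_\g=\{h\in\HL:\langle\g',h'\rangle=0\text{ on }\T\};
\end{equation}
see Appendix~\ref{app}. Let $\Pi_\g$ be the orthogonal projection of $\HL$ onto
$\NL_\g$, and put $\nabla_\Sigma\EL(\g):=\Pi_\g\nabla\EL(\g)$. Our purpose is to
give a simpler proof of the following two results, which are Theorems 1.1 and 1.3
of \cite{KSSvdM}.

\begin{theorem}[Long time existence]\label{thm:main}
For every $\g_0\in\OL$ there is a unique map $t\mapsto\g_t\in\OL$ of class
$C^1([0,\infty),\HL)$ which starts at $\g_0$ and solves
\begin{equation}\label{eq:flow}
\partial_t\g_t=-\nabla_\Sigma\EL(\g_t)\qquad\text{for all }t>0.
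\end{equation}
Uniqueness holds even among locally absolutely continuous $\HL$-valued maps that
solve \eqref{eq:flow} only for almost every $t$. The energy $\EL(\g_t)$ is
non-increasing, and
\begin{equation}\label{eq:conserved}
|\g_t'|=|\g_0'|\ \text{ on }\T,\qquad\int_\T\g_t\dd u=\int_\T\g_0\dd u
\qquad\text{for all }t\ge0.
\end{equation}
In particular, the length of $\g_t$ is constant. Moreover,
$\sup_{t\ge0}\|\g_t\|_\HL<\infty$.
\end{theorem}

\begin{theorem}[Regularity in time]\label{thm:reg}
The maps $t\mapsto\g_t$ and $t\mapsto\partial_t\g_t$ are Lipschitz continuous from
$[0,\infty)$ to $\HL$. Their Lipschitz constants are bounded by a function of $n$,
$p$, $\EL(\g_0)$, $[\g_0']$, and $v_{\g_0}$ which is non-decreasing in $\EL(\g_0)$
and $[\g_0']$, and non-increasing in $v_{\g_0}$.
\end{theorem}

The core of the matter is that energy and speed together control the seminorm
$[\g']$ and the bilipschitz constant of a curve. In \cite{KSSvdM} this is quoted
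for arc length parametrized curves from \cite[Theorem~1 \& Proposition~2.1]{BR},
and is transferred to other parametrizations by a fractional chain rule. The proofs
in \cite{BR} use local graph representations, an equivalent seminorm built from
second differences, a Campanato iteration, and a compactness argument for pairs of
arcs. Later work on Banach gradient flows \cite{MSvdM} and on flows in the manifold
of arc length parametrized knots \cite{FSSvdM} also builds on the description of
the energy space in \cite{BR}.

In Section~\ref{sec:apriori} we replace all of this by a direct argument. Up to a
weight, the integrand of $\EL$ dominates the squared distance between the
orthogonal projections onto two secant lines through a common curve point. As a
secant shrinks to the tangent, these distances sum to a geometric series in a
weighted $L^2$-norm. This bounds the fractional seminorm of the field of tangent
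lines, with no smallness condition, localization, or reparametrization. Working
with lines instead of directions is essential, because the integrand cannot tell an
angle near $0$ from an angle near $\pi$. The bilipschitz bound then follows by
integrating over one box of triples.

The other two ingredients are brief as well. In Section~\ref{sec:energy} we write
$\EL$ as a composition of evidently smooth maps, so that no first or second
variation has to be computed. In Section~\ref{sec:proj} an identity for two
orthogonal projections takes the place of the analysis of pseudoinverses and of
$D^2\Sigma$ in \cite[Sections 4 \& 5]{KSSvdM}. Both theorems follow in
Section~\ref{sec:flow}. No result on knot energies is quoted anywhere; beyond
calculus in Banach spaces we need only Morrey's embedding, the Picard--Lindel\"of
theorem, and Gronwall's lemma.

Several of the ideas have predecessors. The domain of integration and the estimate
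for $Q$ in Lemma~\ref{lem:factor} are those of \cite[Section~1]{BR} in different
coordinates. Factoring an energy into difference quotients and bounded multipliers
is a technique used for the M\"obius energy in \cite{RS} and for tangent-point
energies in \cite{DRS,DF}. The correction vector in Lemma~\ref{lem:dist} comes from
\cite{SSW} and \cite[Section~5]{KSSvdM}, and the comparison of two projections by
the gap between their ranges is classical \cite{Kato}. Secants on geometrically
decreasing scales were compared pointwise in \cite{SSvdM} to obtain H\"older
estimates, and telescoping under dilations is familiar from the proof of Marchaud's
inequality. A shortest chord perpendicular to the curve also underlies
\cite[Section~2]{BR}. The step that seems to be new is the proof of
Lemma~\ref{lem:lines}.

Finally, some notation. We write $|x|_\T$ for the distance from $x$ to $\Z$, and
$\|f\|_s^2:=\|f\|_{L^2}^2+[f]^2$. Matrices carry the Frobenius norm. For a regular
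curve $\g$ we let $\tau:=\g'/|\g'|$ be the unit tangent and $P:=\tau\tau^\top$ the
projection onto the tangent line. Difference quotients are denoted by
$\Delta_{xy}f:=(f(y)-f(x))/(y-x)$ for real $x\ne y$. For $M\ge1$ we set
\[
\OL_M:=\{\g\in\HL:[\g']\le M,\ \BiLip(\g)\ge1/M\},\qquad
\BiLip(\g):=\inf_{x\ne y}\frac{|\g(x)-\g(y)|}{|x-y|_\T}.
\]
These sets are closed, their union is $\OL$, and $\OL_M$ lies in the interior of
$\OL_{2M}$. This and the few facts we need about $[\,\cdot\,]$ are collected in
Appendix~\ref{app}. Constants $C$ depend only on $n$ and $p$. Constants such as
$C(M)$ depend in addition on the indicated parameter, and are taken non-decreasing
in it.

\section{Smoothness of the energy}\label{sec:energy}

Three distinct points cut $\T$ into three arcs, and for almost all triples exactly
one arc is longest. Removing it leaves an arc $[x,z]$ with the third point $y$ in
its interior. Thus almost every unordered triple has a unique representation
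\begin{equation}\label{eq:coordinates}
(x,y,z)=(u,\,u+\lambda w,\,u+w)
\end{equation}
with $(u,w,\lambda)$ in
\[
\Omega:=\{(u,w,\lambda)\in\T\times(0,1)^2:\max\{\lambda,1-\lambda\}\,w<1-w\}.
\]
Note that $w<\frac23$ on $\Omega$, and that the substitution
\eqref{eq:coordinates} has Jacobian $w$ in absolute value. We equip $\Omega$ with
the measure
$\mathrm{d}\mu:=(\lambda(1-\lambda))^{2-p}\,w^{-1-2s}\dd u\dd w\dd\lambda$,
and associate with $f\in\HL$ the following functions on $\Omega$:
\[
Lf:=\big(\Delta_{xy}f,\,\Delta_{yz}f,\,\Delta_{xz}f,\,f'(x),\,f'(y),\,f'(z)\big),
\qquad Qf:=\Delta_{yz}f-\Delta_{xy}f .
\]
For $\xi\in(\R^n\setminus\{0\})^6$ let $\Phi(\xi)$ be the bilinear form on $\R^n$
given by
\[
\Phi(\xi)(a,b):=\frac{|\xi_4|\,|\xi_5|\,|\xi_6|}{(|\xi_1|\,|\xi_2|\,|\xi_3|)^p}\,
\langle\xi_1\wedge a,\xi_1\wedge b\rangle .
\]
It depends smoothly on $\xi$.

\begin{lemma}[Factorization]\label{lem:factor}
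The linear maps $L$ and $Q$ satisfy $\|Lf\|_{L^\infty}+\|Qf\|_{L^2_\mu}\le C[f']$
for all $f\in\HL$, and
\begin{equation}\label{eq:factor}
\EL(\g)=6\int_\Omega\Phi(L\g)(Q\g,Q\g)\dd\mu\qquad\text{for all }\g\in\OL.
\end{equation}
\end{lemma}

\begin{proof}
We have
$(\g(y)-\g(x))\wedge(\g(z)-\g(x))=\lambda(1-\lambda)w^2\,\Delta_{xy}\g\wedge Q\g$
and $(y-x)(z-y)(z-x)=\lambda(1-\lambda)w^3$. Together with the Jacobian, this
produces the weight $(\lambda(1-\lambda))^{2-p}w^{5-3p}$ in \eqref{eq:energy}.
Since $5-3p=-1-2s$, we obtain \eqref{eq:factor}.

Each component of $Lf$ is bounded by $\|f'\|_\infty\le C[f']$. Next, write
\[
Qf=\int_0^1\big(f'(y+\theta(1-\lambda)w)-f'(y-\theta\lambda w)\big)\dd\theta ,
\]
where the two arguments of $f'$ differ by $\theta w$. With
$\omega(w):=\|f'(\cdot+w)-f'\|_{L^2}^2$, Jensen's inequality yields
$\int_\T|Qf|^2\dd u\le\int_0^1\omega(\theta w)\dd\theta$. For $0<\theta<1$,
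rescaling and periodicity give
\[
\int_0^1\frac{\omega(\theta w)}{w^{1+2s}}\dd w
\le\theta^{2s}\int_0^1\frac{\omega(w)}{|w|_\T^{1+2s}}\dd w\le[f']^2 .
\]
It remains to integrate against $(\lambda(1-\lambda))^{2-p}\dd\lambda$, which has
finite mass because $p<3$.
\end{proof}

\begin{proposition}\label{prop:energy}
The energy $\EL$ is finite and smooth on $\OL$. On $\OL_M$ its gradient is bounded
by $C(M)$ and Lipschitz continuous with constant $C(M)$.
\end{proposition}

\begin{proof}
Every $\ell\in(0,\frac23)$ satisfies $|\ell|_\T\ge\ell/2$. Hence, for
$\g\in\OL_{2M}$, all six components of $L\g$ have length between $1/(4M)$ and $CM$.
Choose $\Phi_M\in C_c^\infty(\R^{6n})$ equal to $\Phi$ on this compact set, and
define $\EL_M$ on all of $\HL$ by \eqref{eq:factor} with $\Phi_M$ in place of
$\Phi$. By Taylor's theorem, $\xi\mapsto\Phi_M\circ\xi$ is a smooth map between
$L^\infty$-spaces on $\Omega$, and each of its derivatives is bounded. The map
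$(A,a,b)\mapsto\int_\Omega A(a,b)\dd\mu$ is trilinear and bounded on
$L^\infty\times L^2_\mu\times L^2_\mu$. By Lemma~\ref{lem:factor} and the chain
rule, $\EL_M$ is therefore smooth, and $D\EL_M$ and $D^2\EL_M$ are bounded by
$C(M)$ on the convex set $\{\g:[\g']\le M\}$. The claim follows since $\EL=\EL_M$
on the neighbourhood $\OL_{2M}$ of $\OL_M$.
\end{proof}

\section{Projection onto the speed preserving variations}\label{sec:proj}

We first estimate the distance from a given variation $h$ to the space $\NL_\g$.

\begin{lemma}\label{lem:dist}
For $\g\in\OL_M$ and $h\in\HL$ one has
$\|h-\Pi_\g h\|_\HL\le C(M)\,\|\langle\g',h'\rangle\|_s$.
\end{lemma}

\begin{proof}
Since $1/M\le|\g'|\le CM$, the functions $\tau$, $P$, and $\g'/|\g'|^2$ have
$\|\cdot\|_s$-norm at most $C(M)$ by \eqref{eq:algebra}. In particular,
$Ph'=\langle\g',h'\rangle\g'/|\g'|^2$ satisfies
$\|Ph'\|_s\le C(M)\|\langle\g',h'\rangle\|_s$.

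Consider the symmetric matrix $\Theta:=\int_\T(\Id-P)\dd u$ and a unit vector $e$.
The function $\langle\tau,e\rangle$ vanishes where $\langle\g,e\rangle$ is maximal.
By \eqref{eq:morrey}, its modulus stays below $\frac12$ on an interval of length
$1/C(M)$. Thus
$\langle\Theta e,e\rangle=\int_\T(1-\langle\tau,e\rangle^2)\dd u\ge1/C(M)$,
that is, $|\Theta^{-1}|\le C(M)$.

With $V:=\Theta^{-1}\int_\T Ph'\dd u$, the function $Ph'-(\Id-P)V$ has mean zero.
It is therefore the derivative of some $k\in\HL$ with mean zero, and
$\|k\|_\HL\le C[k']\le C(M)\|Ph'\|_s$ by \eqref{eq:poincare}. As
$h'-k'=(\Id-P)(h'+V)$ is perpendicular to $\g'$, we have $h-k\in\NL_\g$. Hence
$\|h-\Pi_\g h\|_\HL\le\|k\|_\HL$.
\end{proof}

\begin{proposition}\label{prop:proj}
For $\g,\eta\in\OL_M$ one has $\|\Pi_\eta-\Pi_\g\|\le C(M)\|\eta-\g\|_\HL$ in the
operator norm.
\end{proposition}

\begin{proof}
If $h\in\NL_\eta$, then $\langle\g',h'\rangle=\langle\g'-\eta',h'\rangle$. So
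Lemma~\ref{lem:dist} and \eqref{eq:algebra} give
$\|(\Id-\Pi_\g)\Pi_\eta\|\le C(M)\|\eta-\g\|_\HL$, and the same holds with $\g$ and
$\eta$ interchanged. Now use the identity
\[
\Pi_\eta-\Pi_\g=(\Id-\Pi_\g)\Pi_\eta-\big((\Id-\Pi_\eta)\Pi_\g\big)^* .\qedhere
\]
\end{proof}

\section{A priori estimates}\label{sec:apriori}

Let $a,b,c\in\R^n$ be distinct points with mutual distances at most $d$, and let
$\varphi$ be the angle at $a$ in the triangle they span. Since $p>2$,
\begin{equation}\label{eq:triangle}
\frac1{R(a,b,c)}=\frac{\sin^2\varphi}{|b-a|^{p-2}\,|c-a|^{p-2}\,|c-b|^p}
\ge d^{4-3p}\sin^2\varphi .
\end{equation}
This is all we shall use about the integrand. The sine is itself a distance between
projections: if two unit vectors $e_1,e_2$ enclose the angle $\varphi$, then
\begin{equation}\label{eq:sine}
|e_1e_1^\top-e_2e_2^\top|^2=2-2\langle e_1,e_2\rangle^2=2\sin^2\varphi .
\end{equation}

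\begin{lemma}[The energy controls the tangent lines]\label{lem:lines}
Every $\g\in\OL$ satisfies
\[
[P]^2\le256\,\|\g'\|_\infty^{3p-4}\,v_\g^{-3}\,\EL(\g).
\]
\end{lemma}

\begin{proof}
For measurable functions $G$ on $\T\times(-\frac12,\frac12)$ and $0<\lambda\le1$
put
\[
\|G\|_*^2:=\int_\T\int_{-1/2}^{1/2}\frac{|G(u,w)|^2}{|w|^{1+2s}}\dd w\dd u,
\qquad G_\lambda(u,w):=G(u,\lambda w).
\]
Rescaling $w$ shows that $\|G_\lambda\|_*\le\lambda^s\|G\|_*$.

For distinct $x,y\in\T$ let $S(x,y)=S(y,x)$ be the orthogonal projection onto the
line spanned by $\g(y)-\g(x)$, and let
\[
F(u,w):=S(u,u+w)-P(u).
\]
Then $P(u+w)-P(u)=F(u,w)-F(u+w,-w)$, so that $[P]\le2\|F\|_*$.

Secants converge to tangents, that is, $F(u,w)\to0$ as $w\to0$. For
$0<\lambda<\frac12$ we therefore have the pointwise telescoping series
$F=\sum_{k\ge0}(F-F_\lambda)_{\lambda^k}$. As $\lambda^s<2^{-1/2}<\frac34$, it
yields
\[
\|F\|_*\le\sum_{k\ge0}\lambda^{ks}\,\|F-F_\lambda\|_*\le4\,\|F-F_\lambda\|_* .
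\]
The difference $(F-F_\lambda)(u,w)=S(u,u+w)-S(u,u+\lambda w)$ compares two sides of
a triangle of diameter at most $\|\g'\|_\infty|w|$. By \eqref{eq:triangle},
\eqref{eq:sine}, and the relation $3p-4=2+2s$,
\[
\frac{|(F-F_\lambda)(u,w)|^2}{|w|^{1+2s}}
\le\frac{2\,\|\g'\|_\infty^{3p-4}\,|w|}{R(\g(u),\g(u+\lambda w),\g(u+w))}.
\]
The factor $|w|$ is the Jacobian of the map
$(u,w,\lambda)\mapsto(u,u+\lambda w,u+w)\in\T^3$, which is injective for
$0<|w|<\frac12$ and $0<\lambda<\frac12$. Averaging over $\lambda$, we conclude that
\[
\|F\|_*^2\le32\int_0^{1/2}\|F-F_\lambda\|_*^2\dd\lambda
\le64\,\|\g'\|_\infty^{3p-4}\,v_\g^{-3}\,\EL(\g).\qedhere
\]
\end{proof}

\begin{proposition}[A priori estimates]\label{prop:apriori}
For each $\Lambda\ge1$ there is $M=M(\Lambda)$ such that $\OL_M$ contains every
$\g\in\OL$ with
\begin{equation}\label{eq:hyp}
\EL(\g)\le\Lambda,\qquad\Lambda^{-1}\le|\g'|\le\Lambda,\qquad
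\big[\,|\g'|\,\big]\le\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The seminorm.} Lemma~\ref{lem:lines} gives $[P]\le C(\Lambda)$. By
\eqref{eq:morrey} there is $\varepsilon=\varepsilon(\Lambda)>0$ such that
$|P(x)-P(y)|\le1$ whenever $|x-y|_\T\le\varepsilon$. For such pairs
$\kappa:=\langle\tau(x),\tau(y)\rangle$ does not vanish, by \eqref{eq:sine}. Since
$\kappa$ is continuous and equals $1$ for $y=x$, it is positive, and so
\[
|\tau(x)-\tau(y)|^2=2-2\kappa\le2-2\kappa^2=|P(x)-P(y)|^2 .
\]
For all other pairs we use $|\tau(x)-\tau(y)|\le2$. This shows
$[\tau]^2\le[P]^2+4\varepsilon^{-1-2s}$. From $\g'=|\g'|\,\tau$ and
\eqref{eq:algebra} we obtain $[\g']\le\Lambda[\tau]+\Lambda\le C(\Lambda)$.

\smallskip
\emph{The bilipschitz constant.} By the first part and \eqref{eq:morrey} there is
$\delta=\delta(\Lambda)\in(0,\frac12)$ such that $|\g'(x)-\g'(y)|\le1/(2\Lambda)$
for $|x-y|_\T\le\delta$. Averaging gives
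\begin{equation}\label{eq:flat}
|\Delta_{x_1x_2}\g-\g'(x)|\le\tfrac12|\g'(x)|
\qquad\text{for distinct }x_1,x_2\in[x,x+\delta].
\end{equation}
In particular, $|\g(x)-\g(y)|\ge|x-y|_\T/(2\Lambda)$ for $|x-y|_\T\le\delta$. It
remains to bound
\[
r:=\min\{|\g(x)-\g(y)|:|x-y|_\T\ge\delta\}\in(0,\Lambda\delta]
\]
from below. Let $(x,y)$ be a minimizing pair. If $|x-y|_\T=\delta$, then
$r\ge\delta/(2\Lambda)$ and we are done. Otherwise we may vary $x$ freely and find
that $\g'(x)$ is perpendicular to $\g(y)-\g(x)$.

Put $\varrho:=r/(4\Lambda)<\delta$, and take distinct $x_1,x_2\in[x,x+\varrho]$ and
any $y_1\in[y,y+\varrho]$. The points $\g(x_1),\g(x_2)$ lie within $r/4$ of
$\g(x)$, and $\g(y_1)$ lies within $r/4$ of $\g(y)$. So the three points span a
triangle of diameter at most $2r$, and $\g(y_1)-\g(x_1)$ differs from $\g(y)-\g(x)$
by at most $r/2$. Two nonzero vectors $a,b$ with $|b-a|\le|a|/2$ enclose an angle
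of at most $\pi/6$. In view of \eqref{eq:flat}, the two sides meeting at $\g(x_1)$
therefore deviate by at most $\pi/6$ each from two perpendicular directions. The
angle $\varphi$ at $\g(x_1)$ thus satisfies $\sin\varphi\ge\frac12$. Integrating
\eqref{eq:triangle} over all these triples yields
\[
\Lambda\ge\EL(\g)\ge\Lambda^{-3}\varrho^3\cdot\tfrac14(2r)^{4-3p}
\ge r^{7-3p}/C(\Lambda).
\]
Since $p>\frac73$, we arrive at $r\ge1/C(\Lambda)$.
\end{proof}

\section{Long time existence}\label{sec:flow}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:energy} and~\ref{prop:proj}, the vector field
$X(\g):=-\Pi_\g\nabla\EL(\g)$ satisfies
\begin{equation}\label{eq:X}
\|X(\g)\|_\HL\le C(M),\qquad\|X(\g)-X(\eta)\|_\HL\le C(M)\|\g-\eta\|_\HL
\qquad\text{for }\g,\eta\in\OL_M .
\end{equation}
So $X$ is locally Lipschitz continuous on $\OL$, and the Picard--Lindel\"of theorem
provides a maximal $C^1$-solution $[0,T)\ni t\mapsto\g_t\in\OL$ of \eqref{eq:flow}
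starting at $\g_0$.

For each $u\in\T$ the map $f\mapsto f'(u)$ is linear and bounded on $\HL$. As
$X(\g_t)\in\NL_{\g_t}$, we get
$\partial_t|\g_t'(u)|^2=2\langle\g_t'(u),X(\g_t)'(u)\rangle=0$. A constant
$c\in\R^n$ belongs to $\NL_{\g_t}$, and $\EL$ is translation invariant, so
\[
\partial_t\Big\langle\int_\T\g_t\dd u,\,c\Big\rangle=\langle X(\g_t),c\rangle_\HL
=-\langle\nabla\EL(\g_t),c\rangle_\HL=0 .
\]
This proves \eqref{eq:conserved} on $[0,T)$. Moreover,
$\partial_t\EL(\g_t)=-\|X(\g_t)\|_\HL^2\le0$.

With the constant $C_0\ge1$ from \eqref{eq:poincare}, set
\begin{equation}\label{eq:Lambda}
\Lambda:=\max\{1,\ \EL(\g_0),\ v_{\g_0}^{-1},\ C_0[\g_0']\}.
\end{equation}
Then $\g_0$ satisfies \eqref{eq:hyp}. Hence so does every $\g_t$, because the speed
is conserved and the energy does not increase. By Proposition~\ref{prop:apriori},
\[
\g_t\in\OL_M\qquad\text{for all }t\in[0,T),\text{ where }M:=M(\Lambda).
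\]
By \eqref{eq:X}, the map $t\mapsto\g_t$ is therefore Lipschitz continuous. If $T$
were finite, $\g_t$ would converge to a point of the closed set $\OL_M\subset\OL$
as $t\to T$, and restarting there would extend the solution. Thus $T=\infty$. From
\eqref{eq:poincare} and \eqref{eq:conserved} we obtain the uniform bound
$\|\g_t\|_\HL\le|\int_\T\g_0\dd u|+C_0M$.

Finally, let $t\mapsto\eta_t\in\HL$ be locally absolutely continuous with
$\eta_0=\g_0$, and suppose that $\eta_t\in\OL$ and $\partial_t\eta_t=X(\eta_t)$ for
almost every $t$. If $t_0:=\inf\{t:\eta_t\ne\g_t\}$ were finite, then
$\eta_{t_0}=\g_{t_0}\in\OL_M$, and both maps would stay in $\OL_{2M}$ on some
interval $[t_0,t_1]$ with $t_1>t_0$. On that interval \eqref{eq:X} gives
\[
\|\eta_t-\g_t\|_\HL\le C(2M)\int_{t_0}^t\|\eta_\sigma-\g_\sigma\|_\HL\dd\sigma .
\]
Gronwall's lemma then forces $\eta_t=\g_t$ on $[t_0,t_1]$, contrary to the choice
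of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The whole trajectory lies in $\OL_M$. By \eqref{eq:X}, the maps $t\mapsto\g_t$ and
$t\mapsto\partial_t\g_t=X(\g_t)$ have the Lipschitz constants $C(M)$ and $C(M)^2$,
respectively. Since the hypotheses \eqref{eq:hyp} weaken as $\Lambda$ grows, we may
take $M(\Lambda)$ non-decreasing. The asserted dependence on $\g_0$ can now be read
off from \eqref{eq:Lambda}.
\end{proof}

\appendix

\section{Fractional seminorms and bilipschitz constants}\label{app}

Morrey's embedding states that $W^{s,2}(I)$ embeds continuously into
$C^{0,s-1/2}(I)$ for a bounded interval $I$ and $s\in(\frac12,1)$; see
\cite[Theorem~8.2]{DPV}. We apply it on intervals of length one to $f-\int_\T f$,
whose $L^2$-norm is at most $[f]$ by Jensen's inequality. This gives
\begin{equation}\label{eq:morrey}
|f(x)-f(y)|\le C\,[f]\,|x-y|_\T^{s-1/2}\qquad\text{for }f\in W^{s,2}(\T).
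\end{equation}
In particular, $\|f\|_\infty\le|\int_\T f|+C[f]$. Derivatives of periodic functions
have mean zero, so there is $C_0\ge1$ such that
\begin{equation}\label{eq:poincare}
\|f'\|_\infty\le C_0[f'],\qquad
\|f\|_\HL\le\Big|\int_\T f\dd u\Big|+C_0[f']\qquad\text{for }f\in\HL .
\end{equation}
For products, and for maps $\phi$ that are Lipschitz continuous on the range of
$f$, the definition of the seminorm gives
\begin{equation}\label{eq:algebra}
[fg]\le\|f\|_\infty[g]+\|g\|_\infty[f],\qquad
\|fg\|_s\le C\|f\|_s\|g\|_s,\qquad
[\phi\circ f]\le\operatorname{Lip}(\phi)\,[f],
\end{equation}
where the second inequality also uses \eqref{eq:morrey}.

A curve $\g\in\HL$ belongs to $\OL$ if and only if $\BiLip(\g)>0$. Indeed,
$\BiLip(\g)\le v_\g$. Conversely, for $\g\in\OL$ the quotient defining $\BiLip(\g)$
is bounded below for nearby parameters by the uniform continuity of $\g'$, and for
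distant ones by injectivity and compactness. The triangle inequality shows that
$|\BiLip(\g)-\BiLip(\eta)|\le\|\g'-\eta'\|_\infty$, so $\BiLip$ is continuous on
$\HL$. This proves the properties of $\OL$ and $\OL_M$ stated in the introduction.

It remains to justify \eqref{eq:null}. For $\g\in\OL$ and small $h\in\HL$,
\[
\Sigma(\g+h)-\Sigma(\g)=\tfrac12\log(1+\zeta),\qquad
\zeta:=\frac{2\langle\g',h'\rangle+|h'|^2}{|\g'|^2}.
\]
By \eqref{eq:algebra}, the power series of the logarithm gives
$\log(1+\zeta)=\zeta+O(\|h\|_\HL^2)$ in $W^{s,2}(\T)$. Hence $\Sigma$ is Fr\'echet
differentiable with $D\Sigma(\g)h=\langle\g',h'\rangle/|\g'|^2$.

{\small
\begin{thebibliography}{99}

\bibitem{BR}
{\sc Blatt, S., and Reiter, Ph.}
Towards a regularity theory for integral Menger curvature.
{\em Ann. Acad. Sci. Fenn. Math. 40} (2015), 149--181.

\bibitem{DPV}
{\sc Di Nezza, E., Palatucci, G., and Valdinoci, E.}
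Hitchhiker's guide to the fractional Sobolev spaces.
{\em Bull. Sci. Math. 136} (2012), 521--573.

\bibitem{DF}
{\sc D\"ohrer, E., and Freches, N.}
Convergence of gradient flows on knotted curves.
arXiv:2511.07214 (2025).

\bibitem{DRS}
{\sc D\"ohrer, E., Reiter, Ph., and Schumacher, H.}
On a complete Riemannian metric on the space of embedded curves.
arXiv:2501.16647 (2025).

\bibitem{FSSvdM}
{\sc Freches, N., Schumacher, H., Steenebr\"ugge, D., and von der Mosel, H.}
On the Palais--Smale condition in geometric knot theory.
arXiv:2505.02719 (2025).

\bibitem{Kato}
{\sc Kato, T.}
{\em Perturbation theory for linear operators}, second ed.
Springer, Berlin, 1976.

\bibitem{KSSvdM}
{\sc Knappmann, J., Schumacher, H., Steenebr\"ugge, D., and von der Mosel, H.}
A speed preserving Hilbert gradient flow for generalized integral Menger curvature.
{\em Adv. Calc. Var.}, doi:10.1515/acv-2021-0037.
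Numbering as in arXiv:2103.10408 (2021).

\bibitem{MSvdM}
{\sc Matt, H., Steenebr\"ugge, D., and von der Mosel, H.}
Banach gradient flows for various families of knot energies.
{\em J. Evol. Equ. 23} (2023), Paper No.~31.

\bibitem{Neu}
{\sc Neuberger, J.~W.}
{\em Sobolev gradients and differential equations}.
Lecture Notes in Mathematics 1670, Springer, Berlin, 1997.

\bibitem{RS}
{\sc Reiter, Ph., and Schumacher, H.}
Sobolev gradients for the M\"obius energy.
arXiv:2005.07448 (2020).

\bibitem{SSW}
{\sc Scholtes, S., Schumacher, H., and Wardetzky, M.}
Variational convergence of discrete elasticae.
{\em IMA J. Numer. Anal.} (2020).

\bibitem{SSvdM}
{\sc Strzelecki, P., Szuma\'nska, M., and von der Mosel, H.}
Regularizing and self-avoidance effects of integral Menger curvature.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9} (2010), 145--187.

\end{thebibliography}
}

\end{document}
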